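# The 2S ordered phases of the spin-S Blume-Capel model with competing short- and long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-$S$ Blume-Capel chain with a mean-field ferromagnetic coupling $J$ and a nearest-neighbor antiferromagnetic coupling $K$. Its phase diagrams have been obtained numerically for $S\le5/2$. Here we give proofs for arbitrary $S$. For $K/J\ge1/4$ there is no order at any positive temperature. For $K/J$ slightly below $1/4$, the anisotropy-temperature plane contains exactly $2S$ ordered phases, with magnetizations close to $1/2,1,3/2,\dots,S$, and all transitions are of first order. The frontiers are given asymptotically by the largest eigenvalues of a truncated discrete harmonic oscillator. For $S=3/2$ we prove that the third ordered phase exists, identify its spin arrangement, and find the three triple points as algebraic numbers in scaling variables.

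Keywords: Blume-Capel Model, Nagle-Kardar Model, Competing Interactions, Order by Disorder.

## I. Introduction

When two couplings of a magnet favor different arrangements, many states can have the same energy at a special value of their ratio. Thermal fluctuations then choose among them and may stabilize phases that occupy no region of the ground-state diagram. Well-known examples are the multiphase point of the ANNNI model [1] and order by disorder [2].

A chain with both infinite-range and nearest-neighbor couplings is a convenient place to study such competition, since its free energy follows from a finite matrix. The spin-1/2 case was solved by Nagle [3] and Kardar [4], and later served to test the equivalence of ensembles [5].

For higher spins with single-ion anisotropy $D$, the known phase diagrams come from numerical minimization. The case $S=1$ was treated in Ref. [6]. For $S=3/2$, Salmon et al. [7] found a third ordered phase with $|m|\simeq1$, which becomes enclosed by first-order lines as $K/J$ approaches $1/4$. Ref. [8] found four ordered phases for $S=2$ and five for $S=5/2$, and took these cases as representative of general $S$. It also suggested that the new phases originate at the degenerate point $K=D=J/4$, and left open which of two spin patterns with equal magnetization is realized. The ground states of the chain without the long-range term are discussed in Ref. [9].

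In this work we prove that there are exactly $2S$ ordered phases for every $S$ when $K/J$ is just below $1/4$, and we determine their frontiers and spin content asymptotically. The main difficulty is to show that no magnetization $n/2$ is skipped. This requires comparing exponentially close eigenvalues, which is done in the Appendix.

## II. The Hamiltonian and the free energy

We set $J=k_B=1$ and $\beta=1/T$, and consider
$$
\mathcal H=-\frac1{2N}\Big(\sum_iS_i\Big)^2+K\sum_iS_iS_{i+1}+D\sum_iS_i^2 ,\qquad S_i\in\{-S,-S+1,\dots,S\},
$$
on a ring, with $K>0$ and $D$ real. The Hubbard-Stratonovich transformation shows [6–8] that the equilibrium magnetizations $m$ are the global minimizers of
$$
f(x)=\frac{x^2}{2}-T\ln\lambda_{\max}(\mathbf M),\qquad M_{ss'}=e^{\beta[x(s+s')/2-Kss'-D(s^2+s'^2)/2]} .
$$
If $v$ is the positive unit eigenvector of $\mathbf M$, two neighbors take the values $s,s'$ with probability $v_sM_{ss'}v_{s'}/\lambda_{\max}$. At a stationary point of $f$ we have $2x=\langle s+s'\rangle$, so $|m|\le S$.

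We introduce the variables
$$
t=e^{-\tau},\qquad \tau=\frac1{8T},\qquad a=\frac{D-K}{Tt},\qquad b=\frac{1/2-K-D}{4Tt},
$$
so that
$$
\delta\equiv\tfrac14-K=Tt\,(2b+a/2).\tag{1}
$$
Let
$$
(\mathcal L\psi)(u)=\psi(u+1)+\psi(u-1)-au^2\psi(u),
$$
and let $\mu_\ell(a)$ be the largest eigenvalue of $\mathcal L$ restricted to the $\ell$ sites $B_\ell=\{-\frac{\ell-1}2,\dots,\frac{\ell-1}2\}$. The first few are
$$
\mu_1=0,\quad \mu_2=1-\frac a4,\quad \mu_3=\frac{\sqrt{a^2+8}-a}2,\quad \mu_4=\frac12-\frac{5a}4+\sqrt{(a+\tfrac12)^2+1}.
$$
Finally, put
$$
G_n(a,b)=bn^2+\mu_{2S+1-n}(a),\qquad n=0,1,\dots,2S.\tag{2}
$$

We identify a phase with a branch of minimizers $\pm m$. We call $n$ *mixed* if $0<n<2S$ and $2S-n$ is odd. In that case $n/2$ is not an allowed spin value.

**Theorem.** Fix any $S\in\{\frac12,1,\frac32,\dots\}$.

(a) If $K\ge1/4$, then $m=0$ for all $D$ and all $T>0$.

(b) There is $\delta_0(S)>0$ such that, for $1/4-\delta_0<K<1/4$, the half-plane $(D,T>0)$ contains the paramagnetic phase $\mathbf P$ and exactly $2S$ ordered phases $\mathbf F^{(1)},\dots,\mathbf F^{(2S)}$. Each occupies a nonempty open set. In $\mathbf F^{(n)}$ we have $|m|=n/2+O(t)$, and two neighbors satisfy $|S_i+S_{i+1}|=n$ with probability $1-O(t)$. All transitions are of first order, and there are no critical or tricritical points.

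(c) As $T\to0$ with $(a,b)$ bounded, branch $n$ has
$$
|m|=n/2+O(t^2),\qquad f=-Tt\,[G_n(a,b)+O(t)],\tag{3}
$$
where $n=0$ stands for $\mathbf P$. At low temperature the mixed phases occur only in a bounded set of $(a,b)$.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. The paramagnetic region

**Proposition 1.** Part (a) of the Theorem holds, and the minimum at $x=0$ is nondegenerate if $K>1/4$. Moreover, given $T_0>0$ there is $\delta_0>0$ such that $x=0$ is the unique minimizer, and is nondegenerate, whenever $0\le\delta<\delta_0$, $T\ge T_0$ and $D$ is arbitrary.

*Proof.* We use the idea of Gaussian domination [10]. Put $z=x/2K$, and let $p_s\propto e^{-\beta(D-K)s^2/2}$ with $\sum p_s^2=1$. Completing the square gives, up to a constant,
$$
f(x)=\frac{x^2}2\Big(1-\frac1{4K}\Big)-T\ln\Lambda(z),\tag{4}
$$
where $\Lambda(z)\le1$ is the largest eigenvalue of the matrix $p_sp_{s'}e^{-\beta K(s+s'-z)^2/2}$.

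Let $w_s=p_sv_s$ and $\hat w(\xi)=\sum_sw_se^{i\xi s}$, and let $\xi$ be a centered Gaussian variable of variance $\beta K$. Then $\Lambda(z)=\mathrm E\,\mathrm{Re}[e^{-i\xi z}\hat w^2]$. Also, $\mathrm E|\hat w|^2$ is the matrix element at $z=0$ between the unit vectors $(v_s)$ and $(v_{-s})$, so it is at most $\Lambda(0)$. Hence
$$
\Lambda(0)-\Lambda(z)\ge2\,\mathrm E\Big[\sum_sw_s\sin\xi(s-z/2)\Big]^2.\tag{5}
$$
The right side vanishes only if $w$ is symmetric about $z/2$. Since the support of $w$ is symmetric about $0$, this forces $z=0$. Equation (4) now gives the first sentence of the proposition.

Next let $1/8\le K\le1/4$. The rows of the Markov matrix $M_{ss'}v_{s'}/(\lambda_{\max}v_s)$ agree within a factor $e^{4\beta KS^2}$. For $\beta\le1$, correlations are therefore summable uniformly in $x$ and $D$. Thus $f''\ge1-C\beta\ge1/2$ above some temperature $T_1$.

For $T_0\le T\le T_1$ and $|x|\le S$, the eigenvalue equation gives $c\le v_s/p_s\le C$. Thus $c\le\sum w_s\le C$ and $w_{-s}\le Cw_s$, uniformly in $D$. We claim that the right side of (5) is at least $cz^2$. If not, take a sequence along which its ratio to $z^2$ tends to zero and $w,z$ converge.

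- If $z$ has a nonzero limit, the symmetry argument above gives a contradiction.
- If $z\to0$, the sums $z^{-1}\sum w_s\sin\xi s$ converge in $L^2(-1,1)$ to $\frac\xi2\mathrm{Re}\,\hat w(\xi)$. They lie in a finite-dimensional space of trigonometric sums, so the limit is such a sum too. By analyticity the equality extends to all $\xi$. This is impossible, because $\xi\,\mathrm{Re}\,\hat w(\xi)$ is unbounded.

So (4) gives $f(x)-f(0)\ge(c-C\delta)x^2$ for $|x|\le S$, which completes the proof. ∎

## IV. The ground state and the low-temperature free energy

At $K=D=1/4$, with $m=\sum S_i/N$, the Hamiltonian is a sum of squares:
$$
\mathcal H=\tfrac18\sum_i(S_i+S_{i+1}-2m)^2 .
$$
For even $N$, the ground states with $m=n/2\ge0$ are $S_i=n/2+(-1)^iu$, with $u\in B_{2S+1-n}$. A bond whose sum is $n\pm1$ has Boltzmann weight $t$ and shifts $u$ by one unit. These defects produce the hopping terms of $\mathcal L$.

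The same rearrangement gives, exactly and for all parameters, $e^{-\beta f(x)}=\lambda_{\max}(\mathbf W)$, where
$$
W_{ss'}=t^{(s+s'-2x)^2}e^{V_{ss'}},\qquad V_{ss'}=t\Big[b(s+s')^2-\frac a4(s-s')^2\Big].
$$
Write $2x=n+\eta$ with $n$ an integer and $|\eta|\le1/2$. With $h=2\tau\eta$ and $k=s+s'-n$,
$$
-\beta f=-\frac{h^2}{4\tau}+\ln\hat\lambda,\qquad \hat\lambda=\lambda_{\max}(\hat{\mathbf W}),\qquad \hat W_{ss'}=t^{k^2}e^{hk}e^{V_{ss'}}.\tag{6}
$$

**Proposition 2.** There is $T_0(S)>0$ such that the following holds for $T<T_0$, uniformly in $K$ and $D$. Each equilibrium magnetization equals $n/2+O(t)$ for some integer $|n|\le2S$, and $s+s'=n$ with probability $1-O(t)$. There is at most one equilibrium magnetization for each $n$. It is a nondegenerate minimum of $f$, and it vanishes if $n=0$. Part (c) of the Theorem also holds.

*Proof.* By symmetry we take $n\ge0$.

*Step 1: location of the minimizers.* Let $V_*=\max V_{ss'}$, and let $V_n$ be the maximum over $s+s'=n$. The largest eigenvalue of a symmetric nonnegative matrix is at least any of its entries. Hence $\max_x\lambda_{\max}(\mathbf W)\ge e^{V_*}$. That eigenvalue is also at most the largest row sum. At an equilibrium point we therefore have
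$$
e^{\tau\eta^2}\le e^{V_n-V_*}+\sum_{k\ne0}t^{k^2-2k\eta}\le e^{V_n-V_*}+3t^{1-2|\eta|}.
$$
For small $t$ this gives successively $\tau\eta^2\le\ln4$, $|\eta|\le1/4$, $\tau\eta^2\le3\sqrt t$ and $|h|\le1$. Since $t^{1-2|\eta|}=te^{|h|}$, it also gives
$$
V_*-V_n\le10t.\tag{7}
$$
Thus bonds with $k\ne0$ have probability $O(t)$, and $\eta=\langle k\rangle=O(t)$.

*Step 2: bounded $(a,b)$.* The matrix $\hat{\mathbf W}$ is analytic in $(t,h,a,b)$. At $t=0$ it is the reflection $u\to-u$ on the states $s=n/2+u$, $u\in B_{2S+1-n}$, and it annihilates the other states. Its eigenvalue $1$ belongs to the even vectors $\psi$ and is isolated.

On these vectors, the entries with $k=\pm1$ contribute $te^{\pm h}\sum_u\psi(u)\psi(u+1)$ to the quadratic form. The entries with $k=0$ contribute $t\sum_u(bn^2-au^2)\psi(u)^2$ at first order. By analytic perturbation theory [11], the eigenvalues near $1$ are those of $1+t\mathbf B$, where $\mathbf B$ is analytic and, at $t=0$,
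$$
(\mathbf B\psi)(u)=\cosh h\,[\psi(u+1)+\psi(u-1)]+(bn^2-au^2)\psi(u).
$$
Its top eigenvalue is simple by the Perron-Frobenius theorem. Hence $\hat\lambda$ is separated from the rest of the spectrum by at least $ct$, and $\ln\hat\lambda=t\,g_n(t,h,a,b)$ with $g_n$ analytic. At $t=h=0$ we have $g_n=G_n$ and $\partial_hg_n=0$.

The function (6) is therefore strictly concave on $|h|\le1$. Its maximum satisfies $h=2\tau t\,\partial_hg_n$, so $h=O(\tau t^2)$ and
$$
-\beta f=t\,g_n(t,0,a,b)+O(\tau t^4).\tag{8}
$$
This proves (3). The expansion of $f$ in (3) also holds for the first derivatives in $a$ and $b$.

*Step 3: uniqueness for all $(a,b)$.* Assume (7) and $|h|\le1$, and divide $\hat{\mathbf W}$ by $e^{V_*}$. The part with $k\ne0$ and its first two $h$-derivatives have norms at most $C_1t$, with $C_1$ independent of $(a,b)$. We first show that the spectral gap is at least $ct$. Put $A=4C_1+2$ and take a large constant $B>A/4$.

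- If $|a|\ge A$, the part with $k=0$ has gap at least $e^{-10t}(1-e^{-At})\ge At/2$, because distinct values of $u^2$ differ by at least $1$. The full gap is then at least $t$.
- If $|a|\le A$ and $b>B$, then (7) forces $n=2S$. The part with $k=0$ has rank one, and the gap is close to $1$.
- If $|a|\le A$ and $|b|\le B$, Step 2 applies.

In the remaining case, $|a|\le A$ and $b<-B$, Eq. (1) gives $K>1/4$, which Proposition 1 settles directly.

With a gap of at least $ct$, second-order perturbation theory gives $\partial_h^2\ln\hat\lambda\le Ct+Ct^2/(ct)<1/(2\tau)$. So (6) is strictly concave. This gives uniqueness and nondegeneracy, and for $n=0$ symmetry gives $m=0$.

*Step 4: mixed phases.* Let $n$ be mixed. The function $(V_*-V_n)/t$ of $(a,b)$ is continuous and positively homogeneous. We check that it is positive away from the origin.

- For $a>0$, $V_n/t=bn^2-a/4$, whereas $V_{n\pm1}/t=b(n\pm1)^2$.
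- For $a=0$, $V_n/t=bn^2$ is not maximal unless $b=0$.
- For $a<0$, $V_n=y^2V_{2S}+(1-y)^2V_0<V_*$, where $y=n/2S$ and $V_0>0$.

Hence (7) confines $(a,b)$ to a bounded set. ∎

## V. Results for K < 1/4 and T > 0

Choose $T_0$ from Proposition 2 and then $\delta_0$ from Proposition 1. For $0<\delta<\delta_0$, every equilibrium point in the $(D,T)$ half-plane is a nondegenerate minimum on one of the branches $n=0,\dots,2S$. Each branch is locally analytic by the implicit function theorem. A transition can thus occur only where two branches exchange stability, and there $|m|$ jumps by at least $1/2-O(t)$.

To finish part (b), we must show that every ordered branch is actually reached.

### A. Every magnetization n/2 occurs

For $a>0$, let $\mu$ be the largest eigenvalue of $\mathcal L$ on $\mathbb Z$, and put $d_\ell=\mu-\mu_\ell$. The following lemma is proved in the Appendix.

**Lemma.** All $d_\ell$ are positive. For every $\ell\ge3$ there is $a>0$ such that
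$$
d_{\ell-i}>(i+1)^2d_\ell,\qquad i=1,\dots,\ell-1.\tag{9}
$$
For $a=1$ we have $d_1-d_2>\frac53d_2$.

Fix $n\ge1$ and $\ell=2S+1-n$. Take $a$ from the Lemma, with $a=1$ if $\ell\le2$, and set $b=d_\ell/(2n-1)$. For $n'<n$,
$$
G_{n'}-G_n<d_\ell-b(2n-1)=0 .
$$
For $n'=n+i$,
$$
G_{n+i}-G_n=\frac{i(2n+i)}{2n-1}\,d_\ell-(d_{\ell-i}-d_\ell).
$$
The fraction is at most $(i+1)^2-1$, so this difference is negative when $\ell\ge3$. When $\ell=2$ and $n\ge2$, the fraction is at most $5/3$ and the difference is again negative. When $\ell=1$ there is no larger $n'$.

Thus $G_n$ is the strict maximum at this $(a,b)$, unless $\ell=2$ and $n=1$, that is, $S=1$. By (3), branch $n$ is the only equilibrium branch at this $(a,b)$ for all small $T$, and it remains so nearby.

Since this branch is ordered, Proposition 1 implies $\delta>0$. By (1), $\delta$ takes every sufficiently small positive value as $T$ decreases to zero. So $\mathbf F^{(n)}$ appears in the $(D,T)$ plane for every $K$ close enough to $1/4$ from below.

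### B. The marginal case S = 1

Here
$$
4G_1-3G_0-G_2=\tfrac12\big(8+a-3\sqrt{a^2+8}\big)\le0,
$$
with equality only at $a=1$. The three $G_n$ coincide at $(a,b)=(1,1/4)$, so the next order decides. At that point $V_{ss'}=tss'$. At $h=0$, up to $O(t^3)$,
$$
\hat\lambda=\begin{cases}1+t\,\mu_3\big((1-e^{-t})/t\big)=1+t+t^2/6,&n=0,\\ 1+t(1+e^t)/2+t^2/2=1+t+t^2,&n=1,\\ e^t+t^2,&n=2.\end{cases}
$$
The coefficients of $t^2$ in $\ln\hat\lambda$ are $-\frac13$, $\frac12$ and $1$. Moving to $b=\frac14-\frac t2$ subtracts $n^2/2$ and turns them into $-\frac13$, $0$ and $-1$.

By (8), branch $n=1$ is then the equilibrium for all small $T$. Along this curve $\delta=Tt(1-t)$, which takes all small positive values. This completes the proof of the Theorem. ∎

### C. The phase diagram for S = 3/2

Our phases $\mathbf F^{(3)},\mathbf F^{(1)},\mathbf F^{(2)}$ are called $\mathbf F_1,\mathbf F_2,\mathbf F_3$ in Ref. [7]. By (2), $G_n$ is the strict maximum for some $b$ exactly when $(n^2,\mu_{4-n})$ is a vertex of the upper concave envelope of the four such points. We use that $x>\mu_4$ if and only if $x>\mu_2$ and $(x-\mu_2)(x+9a/4)>1$.

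The phase $n=2$ requires $8\mu_2>5\mu_3$ and $9\mu_2>5\mu_4$. The first condition is $-1<a<7/3$, and the second is $|a-3/2|<5\sqrt5/6$. So this phase occurs precisely for
$$
a_1=\frac{9-5\sqrt5}6<a<a_3=\frac73 .
$$

The phase $n=1$ requires $4\mu_3>3\mu_4+\mu_2$ and $9\mu_3>8\mu_4$. With $z=\mu_3$, so that $a=2/z-z$, the first condition reads
$$
Q(z)=9z^4-9z^3-31z^2+58z-28<0.
$$
Since $Q'=(z-1)^2(36z+45)-8z+13>0$ for $z>0$, there is one positive root, $z\simeq1.1896$. The condition is therefore $a>a_2\simeq0.4916$.

The second condition then holds automatically. For $a_2<a\le7/3$ it follows from the first condition and $9\mu_2>5\mu_4$. For $a>7/3$ we have $z<2/3$, and the test above gives $\mu_3>\mu_4$ because $(3z^2-4z+2)(18-5z^2)>16z^2$.

As $b$ increases, the limiting sequences of $|m|$ are as follows.

| Range of $a$ | Sequence of $\lvert m\rvert$ |
|---|---|
| $a<a_1$ | $0,\ 3/2$ |
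| $a_1<a<a_2$ | $0,\ 1,\ 3/2$ |
| $a_2<a<a_3$ | $0,\ 1/2,\ 1,\ 3/2$ |
| $a>a_3$ | $0,\ 1/2,\ 3/2$ |

The values $a_1,a_2,a_3$ give three triple points. They are simple roots, so by the implicit function theorem these points persist at small $T>0$, with shifts $O(t)$ in $(a,b)$. The last two columns below convert them to the original variables through (1).

| Coexisting $\lvert m\rvert$ | $a$ | $b$ | $\delta/(Tt)$ | $(D-K)/\delta$ |
|---|---|---|---|---|
| $0,\ 1,\ 3/2$ | $(9-5\sqrt5)/6$ | $(3+\sqrt5)/24$ | $1-\sqrt5/3$ | $(1-3\sqrt5)/4$ |
| $0,\ 1/2,\ 1$ | $0.4916$ | $0.1042$ | $0.4541$ | $1.082$ |
| $1/2,\ 1,\ 3/2$ | $7/3$ | $1/12$ | $4/3$ | $7/4$ |

These leading-order formulas can be compared with the points $(D,T)$ reported in Ref. [7], where $t$ is still as large as $0.1$ to $0.3$.

| $K$ | Coexisting $\lvert m\rvert$ | Leading order | Ref. [7] |
|---|---|---|---|
| $0.248$ | $0,\ 1,\ 3/2$ | $(0.245,\ 0.061)$ | $(0.243,\ 0.070)$ |
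| $0.248$ | $0,\ 1/2,\ 1$ | $(0.250,\ 0.051)$ | $(0.250,\ 0.056)$ |
| $0.208$ | $1/2,\ 1,\ 3/2$ | $(0.282,\ 0.104)$ | $(0.287,\ 0.104)$ |

### D. Spin content of the phases

For $S=3/2$ and $m\simeq1$, neighbors sum to $2$ with probability $1-O(t)$. The spins therefore alternate between $3/2$ and $+1/2$, apart from rare defects. Ref. [7] proposed pairs of $3/2$ and $-1/2$, but these would give $m=1/2$.

In general, Step 2 shows that for bounded $(a,b)$ the pair $(n/2+u,\,n/2-u)$ has probability $\psi(u)^2+O(t)$. Here $\psi$ is the unit eigenvector belonging to $\mu_{2S+1-n}$.

This answers the question left open in Ref. [8], in the scaling regime. The competing patterns there are $(3/2,3/2)$ and $(5/2,1/2)$ for $S=5/2$, and $(1,1)$ and $(2,0)$ for $S=2$. In each case both patterns occur within a single phase. The alternating one occupies a fraction $\mu_3^2/(2+\mu_3^2)+O(t)$ of the bonds.

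## VI. Conclusions

For every spin $S$, order disappears at $K/J=1/4$. Just below this value the model has exactly $2S$ ordered phases, separated from each other and from the paramagnet by first-order transitions only. The mixed phases are stabilized by the entropy of dilute defects. They occur within a distance of order $Te^{-J/8T}$ from the point $K=D=J/4$. Near that point, all frontiers are given to leading order by equating the functions (2).

Our bound $\delta_0(S)$ is not explicit. We have not located the values of $K/J$, farther from $1/4$, at which the critical and tricritical points seen in Refs. [6–8] appear or disappear.

## Appendix: Proof of the Lemma

### 1. Preliminaries

For $a>0$, let $\nu$ be the largest eigenvalue of $\mathcal L$ on $\mathbb Z+\frac12$, and put $P=\mu-\nu$. A Fourier transform turns $\mathcal L$ into the Mathieu operator $a\partial_p^2+2\cos p$ on $[-\pi,\pi]$. The boundary conditions are periodic for $\mathbb Z$ and antiperiodic for $\mathbb Z+\frac12$. The modulus of an antiperiodic function is periodic, so $P\ge0$.

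Let $\Psi$ denote the positive, even top eigenvector on each of the two lattices, and define
$$
r(v)=\frac{\Psi(v-\frac12)}{\Psi(v+\frac12)},\qquad c_j=\Psi\big(\tfrac{j-1}2\big)\Psi\big(\tfrac{j+1}2\big),\qquad F_j=\sum_{u\in B_j}\Psi(u)^2,\qquad X_j=\frac{2c_j}{F_j}.
$$
Note that $c_{j-2}/c_j=r(\frac j2-1)\,r(\frac j2)$.

Let $E$ be $\mu$ or $\nu$, according to the lattice. For $\chi$ supported on $B_j$,
$$
\langle\Psi\chi,(E-\mathcal L)\Psi\chi\rangle=\sum_u\Psi(u)\Psi(u+1)[\chi(u+1)-\chi(u)]^2 .
$$
Taking $\chi=1$ on $B_j$ gives an upper bound for $E-\mu_j$. For even $\chi$, the Cauchy-Schwarz inequality along the bonds from a site to the boundary gives the standard Hardy-type lower bound. Together,
$$
\frac{2}{F_j\,(c_j^{-1}+c_{j-2}^{-1}+\cdots)}\le E-\mu_j\le X_j,\tag{A1}
$$
where the sum runs over positive indices. In particular, $d_j>0$.

For any bounded $\Gamma$ on either lattice, summation by parts gives
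$$
\Gamma(v-\tfrac12)\Psi(v+\tfrac12)-\Gamma(v+\tfrac12)\Psi(v-\tfrac12)=\sum_{u>v}\Psi(u)\,[(\mathcal L-E)\Gamma](u).\tag{A2}
$$

### 2. Odd ℓ

Let $a\to\infty$, noting that $0\le\mu_\ell\le\mu\le2$. Equation (A2) with $\Gamma=1$ shows that $r\ge1$ on the integer lattice. The eigenvalue equation then gives $r\ge a-1$.

By (A1), $d_j/d_\ell\ge(a-1)^2/\ell$ for odd $j<\ell$. For even $j$, we have $d_j\ge a/4-2$, while $d_\ell\le2$. So (9) holds for large $a$.

### 3. Even ℓ ≥ 12

Put $\ell=2q$, $\omega=9/(4q)\le3/8$ and $a=\omega^2$.

**(i) We show that**
$$
\mu\ge2-\omega,\qquad P\le26\sqrt\omega\,e^{-8/\omega}<10^{-6}a.\tag{A3}
$$
The exponential smallness of $P$ is classical, but we need an explicit bound. In the Fourier representation, let $\sigma=\cos(p/2)$ and $\Gamma=\cosh\gamma\sigma$. Then
$$
\frac{\mathcal L\Gamma}{\Gamma}=\frac{a\gamma^2}4-2+\sigma^2\Big[4-\frac{a\gamma^2}4-\frac{a\gamma}4\,\frac{\tanh\gamma\sigma}{\sigma}\Big].
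$$
For $\gamma=4/\omega$ this is at least $2-\omega$, which proves the first bound.

Now take $\gamma=4/\omega-0.52>10$, so that $a\gamma^2/4-2\le2-\omega\le\mu$. Then $(\mathcal L\Gamma/\Gamma-\mu)/\sigma^2$ is increasing in $\sigma$.

Let $\phi>0$ be the periodic top eigenfunction. The Wronskian $\Gamma'\phi-\Gamma\phi'$ vanishes at $0$ and $\pi$. Its derivative is $\phi(\mathcal L-\mu)\Gamma/a$, which can change sign only from positive to negative. Hence the Wronskian is nonnegative, and $\phi/\Gamma$ is nonincreasing on $[0,\pi]$.

Use $\phi\chi$ with $\chi=\tanh\gamma\sigma$ as an antiperiodic trial function. It vanishes at $\pm\pi$. The function $(\chi'/\chi)^2$ increases on $(0,\pi)$, so Chebyshev's integral inequality allows us to replace $\phi$ by $\Gamma$:
$$
P\le a\frac{\int_0^\pi\phi^2\chi'^2\,dp}{\int_0^\pi\phi^2\chi^2\,dp}\le a\frac{\int_0^\pi\Gamma^2\chi'^2\,dp}{\int_0^\pi\sinh^2\gamma\sigma\,dp}\le\frac{a\gamma/2}{0.44\,e^{2\gamma}/\sqrt\gamma}.
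$$
In the numerator we used $\sin^2(p/2)\le\sin(p/2)$ and integrated over $\sigma$. In the denominator we used $\sinh^2\gamma\sigma\ge\frac14e^{2\gamma-\gamma p^2/4}-\frac12$. Since $a\gamma^{3/2}\le8\sqrt\omega$ and $8e^{1.04}/0.88<26$, (A3) follows.

**(ii) Decay of $\Psi$.** Define
$$
R(y)=e^{2\,\mathrm{arsinh}(y/2)},\qquad\text{so that}\qquad R^{\pm1}=1+\frac{y^2}2\pm y\sqrt{1+y^2/4}.
$$
Choose $\Gamma$ with $\Gamma(v-\frac12)/\Gamma(v+\frac12)=R(\omega(v-\frac14))$ for $v\ge\frac12$. The slope of $y\sqrt{1+y^2/4}$ is at least $1$. Hence, for $u\ge1$,
$$
\frac{\mathcal L\Gamma}{\Gamma}\le2-\omega-a\Big(\frac u2-\frac5{16}\Big)\le2-\omega-\frac{3a}{16}\le\nu .
$$
By (A2), on both lattices,
$$
r(v)\ge R\big(\omega(v-\tfrac14)\big),\qquad v\ge\tfrac12.\tag{A4}
$$

Put $R_0=R(9/4)>6.917$, so that $\ln R_0>1.934$. Concavity gives $\ln R(y)\ge1.934\,y/(\omega q)$ on $[0,9/4]$. For $j\in\{\ell-1,\ell\}$, $i\ge1$ and $j-2i\ge1$, we obtain
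$$
\ln\frac{c_{j-2i}}{c_j}\ge\frac{1.934}{q}\Big[j-\tfrac32+(i-1)\big(j-i-\tfrac32\big)\Big]\ge1.934\Big[\frac{19}{12}+\frac34(i-1)\Big].
$$
Thus $c_{j-2i}/c_j\ge21\cdot4^{i-1}$. Summing the geometric series in (A1) gives
$$
d_{\ell-1}\ge\tfrac{63}{67}X_{\ell-1},\qquad d_{j-2i}\ge63\cdot4^{i-2}X_j .\tag{A5}
$$

**(iii) Upper bound on $d_\ell$.** On $\mathbb Z+\frac12$, take $\Gamma=e^{-\theta u^2/2}$ with $\theta=\omega(1+0.3\omega)$. Then $\theta^2e^{-\theta/2}\ge a$, so
$$
\mathcal L\Gamma/\Gamma=2e^{-\theta/2}\cosh\theta u-au^2
$$
increases with $|u|$. The sum in (A2) vanishes at $v=0$, so it is nonnegative for $v>0$. Hence $\Psi/\Gamma$ is nondecreasing in $|u|$.

Poisson summation gives $\sum\Gamma^2\le\sqrt{\pi/\theta}$. Therefore
$$
X_\ell\ge2\sqrt{\theta/\pi}\;e^{-\theta(q^2+1/4)}\ge0.22\sqrt\omega\,e^{-81/(16\omega)}.
$$
With (A3), this gives $P/X_\ell\le119\,e^{-47/(16\omega)}<0.05$. By (A1),
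$$
d_\ell\le1.05\,X_\ell.\tag{A6}
$$

**(iv) Comparison of the two lattices.** On $\mathbb Z+\frac12$, define
$$
g(u)=\sqrt{\Psi(u-\tfrac12)\Psi(u+\tfrac12)},\qquad \kappa=\Psi/g .
$$
The inequality between geometric and arithmetic means, applied to $g(u\pm1)/g(u)$, gives $\mathcal Lg\le(\mu+a/4)g$.

Apply (A2) with $\Gamma=g$, and divide by $g(v+\frac12)\Psi(v-\frac12)$. By (A4), the terms $g\Psi$ with $u>v$ decay with ratio at most $R^{-2}$, where $R=R(\omega(v-\frac14))$. For integer $v\ge1$ we get
$$
\frac{\kappa(v+\frac12)}{\kappa(v-\frac12)}-1\le\frac{a/4+P}{R-R^{-1}}\le\frac{a/4+P}{2\omega(v-\frac14)}.
$$
The quantity $\omega\sum_{v=1}^q(v-\frac14)^{-1}$ decreases with $q$, and it is less than $1.095$ at $q=6$. Hence
$$
\kappa(q-\tfrac12)\,\kappa(q+\tfrac12)\le e^{0.275}\kappa(u)^2\qquad\text{for all }u\in B_\ell .
$$
We also have
$$
c_\ell=\kappa(q-\tfrac12)\kappa(q+\tfrac12)\sqrt{c_{\ell-1}c_{\ell+1}},\qquad \sum_{B_\ell}g^2\ge\frac12\sum_{B_{\ell-1}}(\mu+au^2)\Psi^2\ge\frac\mu2F_{\ell-1}.
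$$
Combining these with $F_\ell=\sum_{B_\ell}\kappa^2g^2$ yields
$$
\frac{X_{\ell-1}}{X_\ell}\ge e^{-0.275}\,\frac\mu2\,\sqrt{r(q-\tfrac12)\,r(q+\tfrac12)} .
$$

The eigenvalue equation reads $r(u-\frac12)=\mu+au^2-1/r(u+\frac12)$. Together with (A3) and (A4), it gives
$$
r(q-\tfrac12)\ge R_0-\omega,\qquad r(q+\tfrac12)\ge R_0+\tfrac72\omega+\omega^2 .
$$
The product of these bounds is at least $(R_0+\frac54\omega)^2$. Since $(1-\frac\omega2)(R_0+\frac54\omega)>6$ for $\omega\le3/8$,
$$
X_{\ell-1}\ge4.55\,X_\ell.\tag{A7}
$$

**(v) Conclusion.** Equations (A5)–(A7) give, for $i\ge1$,
$$
\frac{d_{\ell-1}}{d_\ell}>4.07,\qquad \frac{d_{\ell-2i}}{d_\ell}\ge60\cdot4^{i-2}>(2i+1)^2,\qquad \frac{d_{\ell-1-2i}}{d_\ell}\ge63\cdot4^{i-1}>(2i+2)^2 .
$$
This is (9).

### 4. Even ℓ ≤ 10

To compare a number $x$ with $\mu_j$, apply Gaussian elimination to $x-\mathcal L$ on even vectors. Start with $\rho_L=x+aL^2$ at $L=(j-1)/2$, and iterate
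$$
\rho_u=x+au^2-1/\rho_{u+1}.
$$
When these pivots are positive, $x-\mu_j$ has the sign of $x-2/\rho_1$ for odd $j$, and the sign of $x+a/4-1-1/\rho_{3/2}$ for even $j$.

To prove $x\ge\mu$, use the odd test starting from $\rho_8=x+64a-1$. This is a lower bound for the true pivot, since all pivots with $u\ge8$ exceed $1$ for the values below.

Each entry of the table is checked by this test, or by the closed forms in Sec. II.

| $\ell$ | $a$ | $\mu\le$ | $\mu_\ell\ge$ | $\mu_{\ell-1}\le$ | $\mu_{\ell-2}\le$ | $\mu_{\ell-3}\le$ | $\mu_{\ell-4}\le$ |
|---|---|---|---|---|---|---|---|
| 4 | 1 | 1.0702 | 1.0527 | 1 | 0.75 | 0 | – |
| 6 | 1/2 | 1.3259 | 1.3244 | 1.319 | 1.29 | 1.19 | 0.875 |
| 8 | 1/4 | 1.5162 | 1.5159 | 1.5149 | 1.511 | 1.492 | 1.44 |
| 10 | 4/25 | 1.610272 | 1.610236 | 1.6101 | 1.6096 | 1.6065 | 1.6 |

In every row,
$$
\mu_\ell-\mu_{\ell-1}>3d_\ell,\qquad \mu_\ell-\mu_{\ell-2}>8d_\ell,\qquad \mu_\ell-\mu_{\ell-i}>(\ell^2-1)d_\ell\quad(i=3,4;\ i<\ell).
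$$
Since $\mu_{j-2}\le\mu_j$, the last inequality extends to all $i\ge3$, and (9) follows.

Finally, at $a=1$ we have $d_1-d_2=3/4$ and $d_2\le0.3202$, so $d_1-d_2>\frac53d_2$. ∎
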